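# A short proof of the hydrodynamic limit and the Fourier law for current reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi, Presutti, Tsagkarogiannis and Vares proved that the discretized evolution of the exclusion process with current reservoirs converges uniformly to the solution of a heat equation with nonlinear boundary flux. We prove their theorem using only a cosine series and Gronwall's inequality. We also prove their pointwise Fourier law without the correlation estimates of their companion paper. In place of those estimates we give a short proof of propagation of chaos, at rate $N^{-1}\log N$, from any initial configuration.

## 1. Results and previous work

Fix $j>0$ and an integer $K\ge1$. For $N>K$ let
$$\Lambda=\{-N,\dots,N\},\qquad I_+=\{N-K+1,\dots,N\},\qquad I_-=-I_+,\qquad I=I_+\cup I_-.$$
For $u\in\mathbb R^\Lambda$ put $\nabla u(x)=u(x+1)-u(x)$, with $\nabla u(N)=\nabla u(-N-1)=0$. Then $\Delta u(x)=\nabla u(x)-\nabla u(x-1)$ is the reflecting Laplacian. The reservoir terms are
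$$b_x(u)=\frac j2(1-u(x))\prod_{y>x}u(y)\quad(x\in I_+),\qquad b_x(u)=-\frac j2u(x)\prod_{y<x}(1-u(y))\quad(x\in I_-),$$
and $b_x=0$ for $x\notin I$. The *discretized evolution*, called $\rho_\epsilon$ in [1] with $\epsilon=1/N$, is
$$\dot u_t=\tfrac12N^2\Delta u_t+Nb(u_t).\tag{1}$$

Let $P_t(r,r')$ be the heat kernel of $\frac12\partial_r^2$ on $[-1,1]$ with Neumann boundary conditions, and let
$$f_+(v)=\tfrac j2(1-v^K),\qquad f_-(v)=-\tfrac j2\big(1-(1-v)^K\big).$$
The limit equation is
$$\rho(r,t)=P_t\rho_0(r)+\sum_\pm\int_0^tP_s(r,\pm1)\,f_\pm\big(\rho(\pm1,t-s)\big)\,ds.\tag{2}$$

The main theorem of [1] is the following.

**Theorem 1 (hydrodynamic limit).** *Let $\rho_0:[-1,1]\to[0,1]$ be measurable, and let $u_0=u_0^N\in[0,1]^\Lambda$ satisfy*
$$\frac1N\sum_xu_0(x)\phi(x/N)\longrightarrow\int_{-1}^1\rho_0\phi\qquad\text{for all }\phi\in C([-1,1]).\tag{3}$$
*Then (1) has a unique global solution, with values in $[0,1]$. Equation (2) has a unique solution $\rho$ among measurable functions bounded on bounded time intervals. This solution is continuous for $t>0$ and takes values in $[0,1]$. For all $0<t_0<T$,*
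$$\lim_{N\to\infty}\ \sup_{t_0\le t\le T}\ \max_{x\in\Lambda}|u_t(x)-\rho(x/N,t)|=0.$$

In [1], (3) is assumed for all bounded $\phi$. Continuous $\phi$ suffice here.

The second theorem of [1] concerns the particle system. Let $\sigma_x$ exchange the sites $x$ and $x+1$. For $F:\{0,1\}^\Lambda\to\mathbb R$, let $\partial_xF(\eta)$ be the value of $F$ with $\eta(x)$ set to $1$, minus its value with $\eta(x)$ set to $0$. The process $\eta_t$ of [1] has generator
$$LF=\frac{N^2}2\sum_{x=-N}^{N-1}(F\circ\sigma_x-F)+NL_bF,\qquad L_bF=\sum_{z\in I}b_z\,\partial_zF.$$
Its expected bulk and boundary currents are
$$J(x,t)=-\frac N2\,\mathbb E\,\nabla\eta_t(x),\qquad J_\pm(t)=\mp\sum_{y\in I_\pm}\mathbb E\,b_y(\eta_t).$$
Write $\nu_u$ for the product Bernoulli measure with means $u\in[0,1]^\Lambda$. Point masses are included.

**Theorem 2 (Fourier law).** *Assume (3), and let $\eta_0$ have law $\nu_{u_0}$. For $t>0$ and $|r|<1$,*
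$$J(\lfloor Nr\rfloor,t)\to-\tfrac12\partial_r\rho(r,t),\qquad J_\pm(t)\to-\tfrac12\partial_r\rho(\pm1,t).$$
*If $u_0(x)=\rho_0(x/N)$ and $\rho_0$ is differentiable at $r$, the first limit also holds at $t=0$.*

We deduce it from Theorem 1 and the next result. Put $\mathcal E(u)=N\sum_x(\nabla u(x))^2$.

**Theorem 3 (propagation of chaos).** *Let $\eta_0$ have law $\nu_{u_0}$, for any $u_0\in[0,1]^\Lambda$. For $A\subset\Lambda$ with $|A|\le n$, and $0<t\le T$,*
$$\Big|\mathbb E\prod_{x\in A}\eta_t(x)-\prod_{x\in A}u_t(x)\Big|\le C\,\frac{\log N}N\,\min\Big\{\frac1t,\ 1+\mathcal E(u_0)\Big\}.$$

Throughout, $C$ denotes a constant depending only on $j,K,T,n$.

### Previous proofs

The proof of Theorem 1 in [1] starts from the local central limit theorem. It bounds space and time increments of the random walk kernel and deduces equicontinuity. It then introduces a regularized evolution, extracts convergent subsequences, identifies their limits, and removes the regularization by a Gronwall iteration. I know of no other proof of this statement, and the recent papers [4, 5] quote it from [1].

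Theorem 2 is proved in [1] for initial profiles with bounded derivative. That proof uses random walk couplings, a boundary-layer analysis, and the correlation bounds that are the subject of the companion paper [2].

Erignoux, Gonçalves and Nahum [3] gave a simpler route to the particle hydrodynamics, for more general reservoirs, by the entropy method. It needs tightness, replacement lemmas, an energy estimate and uniqueness of weak solutions. It yields convergence of empirical measures and time-integrated currents, rather than the uniform and fixed-time statements above.

Birmpa, Gonçalves and Tsagkarogiannis [4], building on [2], bound the correlation functions of degrees one and two by $CN^{-1+2\zeta}$, for small $\zeta>0$ and smooth initial profiles. They obtain smaller bounds in higher degrees.

### What is new

* **Section 2 is a complete proof of Theorem 1.** We compare $u_t(x)$ with $\rho(r,t)$ simultaneously for all pairs with $|x-Nr|\le K$. This error satisfies a closed integral inequality. The local limit theorem, increment estimates, equicontinuity, regularization and compactness all become unnecessary.
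* **Sections 3–5 prove Theorems 2 and 3.** A monotonicity argument replaces the couplings and the boundary-layer analysis. Two scalar inequalities replace the hierarchy of correlation functions. For $t>0$, Theorem 2 needs no regularity of the initial profile.

Theorem 3 also sharpens the bounds of [4] in degrees one and two. It does not give the improved decay in high degrees of [2, 4], or the times of order $\log N$ of [2]. Neither is needed for Theorems 1 and 2.

No result of [1–5] is used. Duhamel's formula and the telescoping of the reservoir rates already appear in [1]. Lemma 4 is the standard singular Gronwall inequality [6]. Bounds on single-site differences of a semigroup, and inequality (12), are classical [7, Chapters I and VIII]. Section 4 follows the general consistency–stability idea of [8, 9], and higher-order discrete derivatives are used to study chaos in [10].

## 2. Proof of Theorem 1

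All times lie in $(0,T]$. Write $\kappa(t)=t^{-1/2}$ and $g*h(t)=\int_0^tg(s)h(t-s)\,ds$.

**Lemma 4.** *If $g,h\ge0$ are integrable and $h\le g+c\,\kappa*h$, then $h\le g+c'\kappa*g$, where $c'$ depends only on $c$ and $T$.*

*Proof.* Substitute the inequality into itself. Since $\kappa*\kappa=\pi$,
$$h(t)\le g(t)+c\,\kappa*g(t)+\pi c^2\int_0^th.$$
The ordinary Gronwall inequality gives $\int_0^th\le c''\int_0^tg\le c''\sqrt T\,\kappa*g(t)$. ∎

Let $p_t(x,y)$ be the kernel of $e^{tN^2\Delta/2}$, a symmetric stochastic matrix. For $x\in\Lambda$ and $r\in[-1,1]$, write
$$x\sim r\quad\text{if}\quad|x-Nr|\le K.$$
In particular, $y\sim\pm1$ for every $y\in I_\pm$.

**Lemma 5.** *We have $Np_t(x,y)\le C\kappa(t)$ and $P_t(r,r')\le C\kappa(t)$. Under (3), the quantities*
$$a_N(t)=\sup_{x\sim r}|p_tu_0(x)-P_t\rho_0(r)|,\qquad d_N(t)=\sup_{x\sim r,\ y\sim r'}|Np_t(x,y)-P_t(r,r')|$$
*tend to zero uniformly on $[\delta,T]$ for every $\delta>0$, and $\int_0^Td_N\to0$.*

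*Proof.* Let $e_0=1/\sqrt2$ and $e_k(r)=\cos\frac{k\pi(r+1)}2$ for $k\ge1$. Put $M=N+\frac12$. The vectors $M^{-1/2}e_k(\cdot/M)$, $0\le k\le2N$, form the orthonormal discrete cosine basis, which diagonalizes $\Delta$. Thus
$$p_t(x,y)=\frac1M\sum_{k=0}^{2N}e^{-\lambda_k^Nt}e_k\Big(\frac xM\Big)e_k\Big(\frac yM\Big),\qquad P_t(r,r')=\sum_{k\ge0}e^{-\lambda_kt}e_k(r)e_k(r'),\tag{4}$$
where
$$\lambda_k^N=2N^2\sin^2\frac{k\pi}{4M}\ \longrightarrow\ \lambda_k=\frac{k^2\pi^2}8.$$
Both $\lambda_k^N$ and $\lambda_k$ are at least $k^2/5$, because $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$. The kernel bounds follow from $\sum_ke^{-k^2t/5}\le C\kappa(t)$.

For $t\ge\delta$, the $k$th terms of the series for $Np_t$, $P_t$, $p_tu_0$ and $P_t\rho_0$ are bounded by $2e^{-k^2\delta/5}$. It therefore suffices to check convergence for each fixed $k$. This holds because $e_k(x/M)-e_k(r)\to0$ uniformly over $x\sim r$, and $M^{-1}\sum_yu_0(y)e_k(y/M)\to\int\rho_0e_k$ by (3). Finally, $d_N\le C\kappa$, so $\int_0^Td_N\to0$. ∎

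**Existence.** Let $\bar v=\min\{1,\max\{0,v\}\}$. Solve (1) with the globally Lipschitz term $b(\bar u)$ in place of $b(u)$, and put $w=u-\bar u$. At every site, $w(x)b_x(\bar u)\le0$ and $\nabla w(x)\nabla u(x)\ge0$. Hence
$$\frac d{dt}\sum_xw(x)^2=-N^2\sum_x\nabla w(x)\nabla u(x)+2N\sum_xw(x)b_x(\bar u)\le0.$$
So $w\equiv0$, and $u$ is a $[0,1]$-valued solution of (1). It is unique because $b$ is locally Lipschitz. Duhamel's formula gives
$$u_t(x)=p_tu_0(x)+\sum_{y\in I}\int_0^tNp_s(x,y)\,b_y(u_{t-s})\,ds.\tag{5}$$

Likewise, replace $f_\pm(v)$ by $f_\pm(\bar v)$ in (2). The right side then maps the bounded continuous functions on $[-1,1]\times(0,T]$ into themselves. In the norm $\sup e^{-\theta t}|\rho(r,t)|$, its Lipschitz constant is at most $C\int_0^\infty\kappa(s)e^{-\theta s}ds$. This is less than $1$ for large $\theta$. Let $\rho$ be the fixed point.

**Convergence.** Define the bounded function
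$$h_N(t)=\sup_{x\sim r}|u_t(x)-\rho(r,t)|.$$
The reservoir terms telescope:
$$\sum_{y\in I_+}b_y(u)=\frac j2\Big(1-\prod_{y\in I_+}u(y)\Big),\qquad\sum_{y\in I_-}b_y(u)=-\frac j2\Big(1-\prod_{y\in I_-}(1-u(y))\Big).$$
Since $y\sim\pm1$ for all $y\in I_\pm$, it follows that
$$\Big|\sum_{y\in I_\pm}b_y(u_t)-f_\pm\big(\bar\rho(\pm1,t)\big)\Big|\le\frac{jK}2\,h_N(t).\tag{6}$$

Let $x\sim r$. In (5), replace $p_tu_0(x)$ by $P_t\rho_0(r)$, and replace $Np_s(x,y)$ by $P_s(r,\pm1)$ for $y\in I_\pm$. The error is at most
$$g_N(t):=a_N(t)+jK\int_0^Td_N.$$
Subtracting the equation for $\rho$ and using (6), we obtain
$$h_N\le g_N+C\kappa*h_N.$$
By Lemma 4, $h_N\le g_N+C\kappa*g_N$. By Lemma 5 and the bound $a_N\le1$, the $g_N$ are uniformly bounded and tend to zero uniformly on each $[\delta,T]$. Moreover,
$$\kappa*g_N\le2\sqrt\delta\,\sup_{(0,T]}g_N+2\sqrt T\,\sup_{[\delta,T]}g_N.$$
Letting $N\to\infty$ and then $\delta\to0$ shows that $h_N\to0$ uniformly on $[t_0,T]$. Since $x\sim x/N$, this is the asserted convergence. It also shows that $0\le\rho\le1$, so $\rho$ solves (2) without truncation.

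**Uniqueness.** For two bounded solutions $\rho,\tilde\rho$ of (2), let $h(t)=\max_\pm|\rho(\pm1,t)-\tilde\rho(\pm1,t)|$. The $f_\pm$ are locally Lipschitz, so $h\le c\,\kappa*h$ for some $c$. Lemma 4 gives $h=0$, and then (2) gives $\rho=\tilde\rho$. As $T$ is arbitrary, Theorem 1 is proved. ∎

## 3. A gradient bound

The rest of the paper concerns the particle system. We need one more fact about $p_t$. The expression $\nabla p_s(x,y)$ denotes the difference in the first variable.

**Lemma 6.** *For $y\in I_+$, $-N\le x<N$ and $\delta>0$,*
$$N^2\int_0^\delta|\nabla p_s(x,y)|\,ds\le4\sum_{y'\in I_+}\sum_{z\le x}p_\delta(z,y')\le4K.$$
*For $y\in I_-$ the same holds with the sums over $y'\in I_-$ and $z>x$.*

*Proof.* Let $g_s=p_s\mathbf 1_{[y,N]}$. Its gradient is initially nonnegative and solves the discrete heat equation with zero boundary values. Hence $\nabla g_s\ge0$. Summing the equation for $g_s$ over $z\le x$ gives
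$$\frac{N^2}2\int_0^\delta|\nabla g_s(x)|\,ds=\sum_{z\le x}\big(g_\delta(z)-g_0(z)\big)\le\sum_{y'\in I_+}\sum_{z\le x}p_\delta(z,y').$$
Now use $\mathbf 1_{\{y\}}=\mathbf 1_{[y,N]}-\mathbf 1_{[y+1,N]}$. The case $y\in I_-$ follows by reflection. ∎

By (5) and Lemma 6, $N|\nabla(u_t-p_tu_0)|\le C$. Therefore $\mathcal E(u_t)\le C+2\mathcal E(p_tu_0)$. The function $\mathcal E(p_tu_0)$ is nonincreasing, by (4). Its time integral is at most $3$, since
$$\frac d{dt}\sum_x(p_tu_0(x))^2=-N\mathcal E(p_tu_0).$$
Consequently,
$$\int_0^T\mathcal E(u_t)\,dt\le C,\qquad\mathcal E(u_t)\le C\min\{1/t,\ 1+\mathcal E(u_0)\}.\tag{7}$$

## 4. Proof of Theorem 3

Let $F_0(\eta)=\prod_{x\in A}\eta(x)$ and $F_t=e^{tL}F_0$. For $B\subset\Lambda$ put $\partial_B=\prod_{x\in B}\partial_x$, and define
$$\alpha_k(t)=\max_{|B|=k}\|\partial_BF_t\|_\infty,\qquad k=1,2.$$
We first bound the error in terms of $\alpha_2$, and then bound $\alpha_2$.

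**Step 1: interpolation.** Extend each function $F$ of $\eta$ to $[0,1]^\Lambda$ by $F(u)=\nu_u(F)$. This extension is affine in each coordinate, and its partial derivatives are the extensions of the $\partial_xF$. Set $\Phi(s)=F_{t-s}(u_s)$. The quantity to be estimated is $|\Phi(0)-\Phi(t)|$. With $F=F_{t-s}$ and $u=u_s$,
$$\Phi'(s)=\sum_x\dot u(x)\,\partial_xF(u)-\nu_u(LF).$$
Because $F$ is affine in each coordinate,
$$F(\sigma_xu)-F(u)=\nabla u(x)\,(\partial_xF-\partial_{x+1}F)(u)-(\nabla u(x))^2\,\partial_x\partial_{x+1}F(u).$$
The first terms on the right sum to $\sum_x\Delta u(x)\,\partial_xF(u)$. Also $\nu_u(b_z)=b_z(u)$. Inserting (1) therefore gives
$$\Phi'(s)=\frac{N^2}2\sum_{x=-N}^{N-1}(\nabla u(x))^2\,\partial_x\partial_{x+1}F(u)-N\sum_{z\in I}\operatorname{Cov}_{\nu_u}(b_z,\partial_zF).$$

Emptying all sites of $I$ changes $\partial_zF(\eta)$ by at most $2K\alpha_2(t-s)$. The resulting function is independent of $b_z$ under $\nu_u$. Each covariance is thus at most $C\alpha_2(t-s)$ in absolute value, and
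$$|\Phi(0)-\Phi(t)|\le CN\int_0^t\big(1+\mathcal E(u_s)\big)\,\alpha_2(t-s)\,ds.\tag{8}$$

**Step 2: two inequalities.** Let $|B|\in\{1,2\}$ and $H_t(\eta,B)=\partial_BF_t(\eta)$. We have
$$\partial_B(F\circ\sigma_x)=(\partial_{\sigma_xB}F)\circ\sigma_x,\qquad\partial_BL_bF=\partial_{B\cap I}\,L_b\,\partial_{B\setminus I}F.\tag{9}$$
The second identity holds because the $b_z$ depend only on sites in $I$.

Consider the following Markov chain on pairs $(\eta,B)$, with generator $\mathcal L$. Each $\sigma_x$ acts on both components simultaneously at rate $N^2/2$. The reservoirs act on $\eta$ with generator $NL_b$ while $B\cap I=\emptyset$, and are switched off otherwise. Applying $\partial_B$ to $\dot F_t=LF_t$ and using (9), we get
$$\dot H_t=\mathcal LH_t+N\,\mathbf 1_{\{B\cap I\ne\emptyset\}}\,\partial_BL_bF_t.\tag{10}$$
When $B$ meets $I$, (9) gives $\|\partial_BL_bF_t\|_\infty\le C\alpha_{1+|B\setminus I|}(t)$. Also $|H_0(\eta,B)|\le\mathbf 1_{\{B\subset A\}}$.

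The second component $B_s$ of the chain moves by stirring alone. Write $\mathbf P,\mathbf E$ for its law and expectation when $B_0=B$. Duhamel's formula for (10) yields
$$\|\partial_BF_t\|_\infty\le\mathbf P(B_t\subset A)+CN\int_0^t\mathbf E\Big[\mathbf 1_{\{B_s\cap I\ne\emptyset\}}\,\alpha_{1+|B_s\setminus I|}(t-s)\Big]ds.\tag{11}$$

Each stirred point is a random walk with kernel $p_s$. Hence
$$q_s(x):=\mathbf P(x\in B_s)=p_s\mathbf 1_B(x)\le C\kappa(s)/N.$$
For $|B|=2$ we also have Liggett's inequality
$$\mathbf P(B_s=\{x,y\})\le q_s(x)q_s(y).\tag{12}$$
To prove it, let $S$ be the stirring generator on two-point sets, which is symmetric. Both sides of (12) agree at $s=0$. The operator $\partial_s-S$ sends the left side to $0$ and the right side to
$$\tfrac12N^2\,\mathbf 1_{\{|x-y|=1\}}\,(q_s(x)-q_s(y))^2\ge0.$$
So (12) follows from the positivity of $e^{sS}$.

The right side of (12) is at most $C\gamma(s)$, where $\gamma(s)=\min\{1,(N^2s)^{-1}\}$. Apply (11) with $|B|=1$ and with $|B|=2$. In the second case, separate the events that both points, or exactly one point, of $B_s$ lie in $I$. This gives
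$$\alpha_1\le\frac CN\kappa+C\kappa*\alpha_1,\qquad\alpha_2\le C\gamma+CN\gamma*\alpha_1+C\kappa*\alpha_2.\tag{13}$$

**Step 3: conclusion.** For $h\ge0$ put
$$[h]=\int_0^Th+\sup_{0<t\le T}t\,h(t).$$
Writing $t=s+(t-s)$ inside a convolution shows that $[g*h]\le[g]\,[h]$. Also $[\kappa]\le C$ and $[\gamma]\le CN^{-2}\log N$. Applying Lemma 4 to the two inequalities (13) in turn gives
$$[\alpha_1]\le C/N,\qquad[\alpha_2]\le C[\gamma]\big(1+N[\alpha_1]\big)\le CN^{-2}\log N.$$
By (7), $[1+\mathcal E(u_\cdot)]\le C$. So the right side of (8) is at most $CN[\alpha_2]/t$. By (7) again, it is also at most $CN(1+\mathcal E(u_0))[\alpha_2]$. This proves Theorem 3. ∎

**Remark.** The law of large numbers of [3] follows for this model. Suppose $\eta_0$ has any law such that (3) holds in probability with $u_0=\eta_0$. Then, for $t>0$ and continuous $\phi$,
$$\frac1N\sum_x\eta_t(x)\phi(x/N)\to\int_{-1}^1\rho(r,t)\phi(r)\,dr\quad\text{in }L^2.$$
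For deterministic $\eta_0$, Theorems 1 and 3 with $n=2$ give convergence of the first two moments. In general, put the initial configurations on one probability space. Every subsequence has a further subsequence along which (3) holds almost surely, since $C([-1,1])$ is separable. Condition on $\eta_0$ and use bounded convergence.

## 5. Proof of Theorem 2

At $t=0$ the claim is just the convergence of a difference quotient of $\rho_0$. Let $t>0$ and put $\beta_\pm(t)=f_\pm(\rho(\pm1,t))$. These functions are bounded and continuous. Each $b_y$ is a linear combination of products over at most $K$ distinct sites. So Theorem 3 and (6) give
$$\sum_{y\in I_\pm}\mathbb E\,b_y(\eta_t)\longrightarrow\beta_\pm(t)\qquad\text{for every }t>0.\tag{14}$$

**Boundary currents.** Let $G_s(a)=(2\pi s)^{-1/2}e^{-a^2/(2s)}$. The method of images gives
$$P_s(r,\pm1)=2\sum_{k\in\mathbb Z}G_s(r\mp1+4k).$$
The derivatives in $r$ are bounded for $s\le T$ and $r$ in a compact subset of $(-1,1)$. Hence, for $|r|<1$,
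$$\partial_r\rho(r,t)=\partial_rP_t\rho_0(r)+\sum_\pm\int_0^t\partial_rP_s(r,\pm1)\,\beta_\pm(t-s)\,ds.\tag{15}$$

Let $a=1-r\downarrow0$. The first term tends to zero by (4). The functions $P_s(r,-1)$ and $P_s(r,1)-2G_s(r-1)$ have $r$-derivatives that are bounded for $0\le r\le1$, $s\le T$. These derivatives vanish at $r=1$ by symmetry, so their contributions also tend to zero. What remains is
$$2\int_0^t\frac asG_s(a)\,\beta_+(t-s)\,ds.$$
The function $s\mapsto\frac asG_s(a)$ is a probability density on $(0,\infty)$, that of the Brownian hitting time of $a$. It concentrates at $0$ as $a\downarrow0$. Thus $\partial_r\rho(1,t)=2\beta_+(t)$, and by reflection $\partial_r\rho(-1,t)=-2\beta_-(t)$. Together with (14), this gives
$$J_\pm(t)\to\mp\beta_\pm(t)=-\tfrac12\partial_r\rho(\pm1,t).$$

**Bulk current.** Fix $|r|<1$ and let $x=\lfloor Nr\rfloor$. The mean $m_t=\mathbb E\eta_t$ solves $\dot m_t=\frac12N^2\Delta m_t+N\,\mathbb Eb(\eta_t)$. Therefore
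$$-2J(x,t)=N\nabla p_tu_0(x)+\sum_{y\in I}\int_0^tN^2\nabla p_s(x,y)\,\mathbb Eb_y(\eta_{t-s})\,ds.\tag{16}$$
The quotient $N\big[e_k(\frac{x+1}M)-e_k(\frac xM)\big]$ tends to $e_k'(r)$ and is bounded by $k\pi/2$. The termwise argument of Lemma 5 thus gives
$$N\nabla p_tu_0(x)\to\partial_rP_t\rho_0(r),\qquad N^2\nabla p_s(x,y)\to\partial_rP_s(r,\pm1),$$
uniformly in $y\in I_\pm$ and $s\in[\delta,t]$, for any $\delta\in(0,t)$. By (14) and bounded convergence, the contribution of $s\in[\delta,t]$ to (16) converges to its contribution to (15).

By Lemmas 6 and 5, the absolute value of the contribution of $s<\delta$ to (16) has limit superior at most
$$C\int_{-1}^rP_\delta(r',1)\,dr'+C\int_r^1P_\delta(r',-1)\,dr'.$$
This tends to zero as $\delta\to0$, because $|r|<1$. So does the contribution of $s<\delta$ to (15). Hence $-2J(x,t)\to\partial_r\rho(r,t)$. ∎
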